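\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\check{\mathrm{H}}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diff}{\mathrm{d}}

\begin{document}

\title[The spectral characterization of Besse convex spheres]{A short proof of the spectral characterization\\ of Besse convex contact spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ginzburg, G\"urel and Mazzucchelli proved that all Reeb orbits of a convex contact sphere in $\R^{2n}$ are closed exactly when $n$ consecutive Ekeland--Hofer spectral invariants coincide, and that the Conley--Zehnder index determines which ones do. We give a short proof of this theorem. The new step is to apply Clarke's dual principle to open arcs instead of loops. Slightly before and slightly after a common period, the resulting functional has a single critical point, and its Morse index is twice the number of spectral invariants passed so far.

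\tableofcontents
\end{abstract}

\maketitle

\section{Introduction}
\label{s:introduction}

The subject of this paper is a criterion, due to Ginzburg, G\"urel and Mazzucchelli \cite{GGM}, which recognizes periodic Reeb flows from their spectral invariants. A closed connected contact manifold is \textbf{Besse} if each of its Reeb orbits is closed. By Wadsley's theorem \cite{Wad}, the orbits then have a common period. If they all have the same minimal period, the manifold is \textbf{Zoll}.

\subsection{Convex contact spheres}
A \textbf{convex contact sphere} is a smooth, positively curved hypersurface $\Sigma\subset\R^{2n}$ bounding a compact convex neighborhood of the origin, with the contact form induced by $\frac12\sum_j(x_j\,\diff y_j-y_j\,\diff x_j)$. Its action spectrum $\sigma(\Sigma)$ consists of all positive periods, minimal or not, of the closed Reeb orbits. Ekeland and Hofer \cite{EH} selected from it a sequence of spectral invariants
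\[
c_0(\Sigma)\leq c_1(\Sigma)\leq c_2(\Sigma)\leq\dots,
\]
whose definition is recalled in Section~\ref{ss:invariants}. We put $c_{-1}(\Sigma):=0$. Following \cite{GGM}, we call $\Sigma$ \textbf{$(\tau,\mu)$-Besse} if every Reeb orbit has period $\tau$ and, as a $\tau$-periodic orbit, Conley--Zehnder index $\mu$.

We prove the following statement, which is \cite[Theorem~1.2]{GGM} together with its refinement \cite[Lemma~3.4]{GGM}.

\begin{thm}[Ginzburg--G\"urel--Mazzucchelli]
\label{t:main}
Let $\Sigma\subset\R^{2n}$ be a convex contact sphere.
\begin{itemize}
\item[(i)] If $c_i(\Sigma)=c_{i+n-1}(\Sigma)=\tau$ for some $i\geq0$, then $\Sigma$ is $(\tau,2i+n)$-Besse.
\item[(ii)] If $\tau>0$ is a common period of the Reeb orbits, then there is an integer $i\geq0$ such that $\Sigma$ is $(\tau,2i+n)$-Besse and
\[
c_{i-1}(\Sigma)<\tau=c_i(\Sigma)=c_{i+n-1}(\Sigma)<c_{i+n}(\Sigma).
\]
\end{itemize}
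Thus the Besse property is equivalent to the coincidence of $n$ consecutive spectral invariants.
\end{thm}

The case $i=0$ gives \cite[Corollary~1.3]{GGM}.

\begin{cor}
\label{c:Zoll}
The equality $c_0(\Sigma)=c_{n-1}(\Sigma)$ holds precisely when $\Sigma$ is Zoll.
\end{cor}

The results of \cite{GGM} on restricted contact type hypersurfaces and on geodesic flows concern other invariants, and are not considered here.

\subsection{General perspective}
In \cite{GGM}, part (ii) and the value of the index in part (i) come from an analysis of all the critical manifolds of Clarke's functional. One shows that they are non-degenerate, proves that their indices are even by means of symplectic normal forms, and compares these indices through Ekeland's conjugate point formula. Equivariant Morse--Bott theory then locates the spectral invariants. Mazzucchelli and Radeschi \cite{MR} carried this analysis further and computed all the spectral invariants of a Besse convex sphere. Part (ii) can also be deduced from the conjugate point formula and the Ekeland--Hofer estimates on the Morse indices at the levels $c_i(\Sigma)$, see \cite[Section~V.3]{Eke}, but those estimates rest on equivariant Morse theory near degenerate critical sets.

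Our proof uses none of these ingredients, and never examines the closed orbits of other periods. We consider the Fadell--Rabinowitz index $N(T)$ of the sublevel set of Clarke's functional at level $T$, whose jumps are the spectral invariants, and establish two facts.
\begin{itemize}
\item[(a)] The function $N$ jumps by at most $n$, and by $n$ only at a common period.
\item[(b)] For $T\neq\tau$ close to a common period $\tau$, the number $2N(T)$ is the Morse index of any Reeb arc of duration $T$.
\end{itemize}
The index of an arc increases by at least $2n$ when $T$ crosses $\tau$, and the theorem follows.

The new point is (b). Extend the Reeb flow to a homogeneous flow $\phi^t$ of $\R^{2n}$. For $T$ as in (b), convexity makes $\phi^T-\id$ injective, so an orbit segment of duration $T$ is determined by the vector joining its endpoints. On the space of arcs with this displacement, Clarke's functional therefore has only one critical point. At large scale the displacement is negligible, so the sublevel set in the space of loops has the cohomology of a sphere. Its dimension determines $N(T)$. The Morse theory needed is the non-equivariant attachment of one cell in a Euclidean space.

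Several ideas are borrowed. Moving the endpoints to a non-conjugate position goes back to Morse, and was used by Bott \cite{Bot} for manifolds all of whose geodesics are closed. Comparing a reduced functional with its models at zero and at infinity is familiar from Amann and Zehnder \cite{AZ}, and the finite dimensional reduction is a variant of the one in \cite{EH}. The function $N$ is an analogue of Givental's non-linear Maslov index \cite{Giv}; see \cite{GKPS} for the comparison of the latter with the ordinary Maslov index on linear loops. Finally, (a) follows the strategy of \cite{GGM}, which combines Lusternik--Schnirelmann theory with the Gysin sequence. We shorten it by working with the Alexander--Spanier cohomology of the critical set itself, as Matijevi\'c \cite{Mat} does for the space of systoles. This removes the auxiliary Riemannian metric and the tubular neighborhoods of \cite{GGM}.

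\subsection{Organization of the paper}
Section~\ref{s:FR} collects what we need about the Fadell--Rabinowitz index. Section~\ref{s:convex} contains the proofs of Theorem~\ref{t:main} and Corollary~\ref{c:Zoll}. We use the original definition of the spectral invariants from \cite{EH}. In Appendix~\ref{a:definitions} we check that it agrees with the variant adopted in \cite{GGM}.

\section{The Fadell--Rabinowitz index}
\label{s:FR}

We write $\HH^*$ for Alexander--Spanier cohomology with rational coefficients. On invariant open subsets of Banach spaces, it agrees with singular cohomology, and so does its equivariant version. For a metrizable $S^1$-space $X$, let $e\in\HH^2_{S^1}(X)$ be the Euler class of the circle bundle $X\times ES^1\to X\times_{S^1}ES^1$. The \textbf{Fadell--Rabinowitz index} of $X$ is
\[
\nu(X):=\inf\{r\geq0\ |\ e^r=0\}.
\]
It vanishes only for $X=\varnothing$, and exceeds by one the index as normalized in \cite{GGM}. We use its standard properties \cite{FR}:
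\begin{itemize}
\item \textbf{(Monotonicity)} If there is a continuous equivariant map $X\to Y$, then $\nu(X)\leq\nu(Y)$.
\item \textbf{(Dimension)} If $S$ is the unit sphere of a unitary representation of $S^1$ of complex dimension $d$ without non-zero fixed vectors, then $\nu(S)=d$.
\item \textbf{(Continuity)} Every compact invariant $Z\subset S$ has a closed invariant neighborhood in $S$ with the same index.
\item \textbf{(Subadditivity)} $\nu(Z\cup Z')\leq\nu(Z)+\nu(Z')$ for compact invariant $Z,Z'\subset S$.
\end{itemize}

In both halves of the proof, the next lemma reduces the problem to ordinary cohomology; cf.\ the proof of \cite[Lemma~2.1]{GGM}.

\begin{lem}
\label{l:Gysin}
If $r=\nu(X)$ is finite and positive, then $\HH^{2r-1}(X)\neq0$.
\end{lem}

\begin{proof}
In the Gysin exact sequence
\[
\HH^{2r-1}(X)\longrightarrow\HH^{2r-2}_{S^1}(X)\xrightarrow{\ \smile e\ }\HH^{2r}_{S^1}(X),
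\]
the non-zero class $e^{r-1}$ lies in the kernel of the second map.
\end{proof}

\section{Convex contact spheres}
\label{s:convex}

\subsection{Variational setting}
Let $H:\R^{2n}\to[0,\infty)$ be the positively $2$-homogeneous function with $H^{-1}(1)=\Sigma$, and let $J$ be the standard complex structure. The flow $\phi^t$ of the Lipschitz vector field $J\nabla H$ is positively $1$-homogeneous, is smooth away from the origin, and restricts to the Reeb flow on $\Sigma$. The Legendre dual $H^*$ of $H$ satisfies $\nabla H^*=(\nabla H)^{-1}$. Away from the origin, the Hessians of $H$ and $H^*$ are positive definite and $0$-homogeneous. Hence $\nabla H^*$ is Lipschitz and, for some $\kappa>0$,
\begin{equation}
\label{e:convex}
\langle\nabla H^*(p)-\nabla H^*(q),p-q\rangle\geq\kappa|p-q|^2,\qquad\forall p,q\in\R^{2n}.
\end{equation}

Let $L=L^2([0,1],\R^{2n})$, with norm $\|\cdot\|$, and let $E\subset L$ be the subspace of functions with zero mean. For $u\in L$ and $T>0$ we set $U(t):=\int_0^tu$ and
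\[
A(u):=\frac12\int_0^1\langle JU,u\rangle\,\diff t,
\qquad
F_T(u):=\int_0^1H^*(u)\,\diff t-TA(u).
\]
The restriction $F_T|_E$ is Clarke's dual action functional \cite{Cla}, written in the variable $u=-J\dot\zeta$, where $\zeta$ is a loop. The other cosets of $E$ correspond to arcs with a prescribed displacement. For $z\in\Sigma$ we also set $B_z(t):=\nabla^2H(\phi^t(z))$ and define the quadratic form
\[
Q_{z,T}:E\to\R,\qquad
Q_{z,T}(u):=\frac12\int_0^1\langle B_z(Tt)^{-1}u,u\rangle\,\diff t-TA(u).
\]
Its \textbf{Morse index} $m(z,T)$ is the largest dimension of a subspace on which it is negative definite.

\begin{lem}
\label{l:critical}
The differential $\diff F_T(u)$ at $u\in L$ vanishes on $E$ if and only if $u$ is one of the functions
\[
u_z(t):=\nabla H(\phi^{Tt}(z)),\qquad z\in\R^{2n}.
\]
Their means are given by $TJ\int_0^1u_z\,\diff t=\phi^T(z)-z$. For $z\in\Sigma$, the kernel of $Q_{z,T}$ is isomorphic to $\ker(\diff\phi^T(z)-I)$.
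\end{lem}

\begin{proof}
An integration by parts gives
\begin{equation}
\label{e:dF}
\diff F_T(u)y=\int_0^1\langle\nabla H^*(u)-TJU,y\rangle\,\diff t,\qquad\forall u\in L,\ y\in E.
\end{equation}
This vanishes for all $y\in E$ exactly when $x:=\nabla H^*(u)$ differs from $TJU$ by a constant, that is, when $\dot x=TJu=TJ\nabla H(x)$. Integrating this equation gives the mean. Likewise, $u\in E$ is in the kernel of $Q_{z,T}$ exactly when $\xi:=B_z(Tt)^{-1}u$ solves the linearized equation $\dot\xi=TJu=TJB_z(Tt)\xi$. For such a solution, the condition $u\in E$ means $\xi(1)=\xi(0)$.
\end{proof}

If $z\in\Sigma$ and $\phi^\tau(z)=z$, the \textbf{Conley--Zehnder index} $\mu(z,\tau)$ is the index of the symplectic path $\diff\phi^t(z)$, $t\in[0,\tau]$, with the lower semicontinuous convention for degenerate paths, as in \cite[Section~3.6]{GGM}. By a theorem of Brousseau \cite{Bro} on linear systems, see \cite[Lemma~1.3]{Lon} for the degenerate case,
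\begin{equation}
\label{e:CZ}
\mu(z,\tau)=m(z,\tau)+n.
\end{equation}
We use this identity only to express the final result in terms of $\mu$.

\subsection{Equivariant spectral invariants}
\label{ss:invariants}
The circle $S^1=\R/\Z$ acts on $E$ by translation in time, preserving $F_T|_E$. The open cones $X_T:=\{u\in E\ |\ F_T(u)<0\}$ increase with $T$, and the \textbf{spectral invariants} are
\[
c_i(\Sigma):=\inf\{T>0\ |\ N(T)>i\},\qquad\text{where } N(T):=\nu(X_T).
\]
In terms of the one-sided limits of the non-decreasing function $N$,
\begin{equation}
\label{e:jumps}
c_i(\Sigma)=\tau\quad\Longleftrightarrow\quad N(\tau^-)\leq i<N(\tau^+).
\end{equation}
For $u=\sum_{j\neq0}e^{2\pi jJt}\hat u_j\in E$ we have
\begin{equation}
\label{e:Fourier}
A(u)=\sum_{j\neq0}\frac{|\hat u_j|^2}{4\pi j}.
\end{equation}
In particular $X_T$ is empty for small $T$. If $V_k\subset E$ is the span of the modes $1\leq j\leq k$, then $V_k\setminus\{0\}$ has index $nk$ and is contained in $X_T$ for large $T$. Hence $0<c_i(\Sigma)<\infty$ for all $i\geq0$.

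\subsection{Finite dimensional reduction}
Fix a number $b$ larger than all the times $T$ under consideration, and an integer $k\geq b/(\pi\kappa)$. Let $V:=V_k$, let $S$ be its unit sphere, $W$ its orthogonal complement in $E$, and $\pr:E\to V$ the orthogonal projection.

For $T\leq b$, let $f:E\to\R$ be one of the functions $Q_{z,T}$ or $F_T(u_0+\cdot)-F_T(u_0)$, where $u_0\in L$. We call these functions \textbf{admissible}. Their gradients have a common Lipschitz constant $\ell$, and by \eqref{e:convex} and \eqref{e:Fourier},
\begin{equation}
\label{e:fiber}
\langle\nabla f(u+y)-\nabla f(u),y\rangle\geq\kappa\|y\|^2-2TA(y)\geq\tfrac\kappa2\|y\|^2,
\quad\forall u\in E,\ y\in W.
\end{equation}
Thus, for each $v\in V$, the function $f$ is uniformly convex on $v+W$. It has a unique minimizer $\iota_f(v)$ there, characterized by $\nabla f(\iota_f(v))\in V$. The \textbf{reduced function} is $\bar f:=f\circ\iota_f:V\to\R$.

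\begin{lem}
\label{l:reduction}
The map $\iota_f$ is Lipschitz, and $\bar f$ is differentiable with Lipschitz gradient $\nabla\bar f=\nabla f\circ\iota_f$. In particular, $\pr$ maps $\crit(f)$ bijectively onto $\crit(\bar f)$. If $g$ is another admissible function, then
\begin{equation}
\label{e:comparison}
\|\nabla\bar f(v)-\nabla\bar g(v)\|\leq(1+2\ell/\kappa)\,\|(\nabla f-\nabla g)(\iota_g(v))\|,\qquad\forall v\in V.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{e:fiber}, every $u\in v+W$ satisfies
\[
\tfrac\kappa2\|u-\iota_f(v)\|\leq\dist(\nabla f(u),V).
\]
For $u=\iota_f(v')+v-v'$ the right-hand side is at most $\ell\|v-v'\|$, so $\iota_f$ is Lipschitz. Since $\nabla f(\iota_f(v))\in V$, Taylor's formula now gives
\[
\bar f(v')-\bar f(v)=\langle\nabla f(\iota_f(v)),v'-v\rangle+O(\|v'-v\|^2),
\]
which identifies $\nabla\bar f$. For $u=\iota_g(v)$ we have $\dist(\nabla f(u),V)\leq\|(\nabla f-\nabla g)(u)\|$, and \eqref{e:comparison} follows from the triangle inequality.
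\end{proof}

For $Q=Q_{z,T}$ the map $\iota_Q$ is linear, the splitting $E=\iota_Q(V)\oplus W$ is $Q$-orthogonal, and $Q$ is positive definite on $W$. So $\bar Q$ is a quadratic form with the same index and nullity as $Q$.

For $f=F_T|_E$ we write $\iota_T$ and $\bar F_T$. The function $\bar F_T$ is $S^1$-invariant and positively $2$-homogeneous. By \eqref{e:comparison} it depends continuously on $T$, uniformly on bounded sets. The maps $\pr$ and $\iota_T$ are equivariant, and send $X_T$ and $Y_T:=\{\bar F_T<0\}$ into each other. Therefore
\begin{equation}
\label{e:N}
N(T)=\nu(Y_T)=\nu(Y_T\cap S)<\infty.
\end{equation}

\subsection{A sufficient condition for the Besse property}
We first prove assertion (a) of the introduction.

\begin{prop}
\label{p:jump}
For every $\tau>0$ we have $N(\tau^+)-N(\tau^-)\leq n$. If equality holds, then $\phi^\tau=\id$. If $\tau\notin\sigma(\Sigma)$, then $N(\tau^+)=N(\tau^-)$.
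\end{prop}

\begin{proof}
Consider the compact invariant sets $Z:=S\cap\{\bar F_\tau\leq0\}$ and $\KK:=S\cap\crit(\bar F_\tau)$. Any neighborhood of $Z$ contains $Y_T\cap S$ for $T$ close to $\tau$, so $N(\tau^+)\leq\nu(Z)$ by continuity of the index. Choose an invariant open neighborhood $\OO\subset S$ of $\KK$ with $\nu(\overline\OO)=\nu(\KK)$. For small $\delta>0$, the equivariant map $v\mapsto v-\delta\nabla\bar F_\tau(v)$ sends $Z\setminus\OO$ to a compact subset of $Y_\tau$, and hence into $Y_T$ for some $T<\tau$. By subadditivity,
\[
N(\tau^+)\leq\nu(Z\setminus\OO)+\nu(\overline\OO)\leq N(\tau^-)+\nu(\KK).
\]

By Lemmas~\ref{l:critical} and~\ref{l:reduction}, the map $z\mapsto\pr(u_z)/\|\pr(u_z)\|$ is a homeomorphism from $K:=\Sigma\cap\fix(\phi^\tau)$ onto $\KK$. If $\tau\notin\sigma(\Sigma)$, these sets are empty. In general, Alexander duality in the sphere $\Sigma$ gives
\[
\HH^q(\KK)\cong \mathrm{H}_{2n-1-q}(\Sigma,\Sigma\setminus K).
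\]
This group vanishes for $q>2n-1$, and also for $q=2n-1$ unless $K=\Sigma$. By Lemma~\ref{l:Gysin} we have $\nu(\KK)\leq n$, with equality only if $K=\Sigma$.
\end{proof}

\subsection{Morse theory with one critical point}
The next proposition is the main step.

\begin{prop}
\label{p:arc}
Let $T>0$ and $z\in\Sigma$. Suppose that $\phi^T-\id:\R^{2n}\to\R^{2n}$ is injective and has invertible differential at $z$. Then $2N(T)=m(z,T)$.
\end{prop}

\begin{proof}
Consider the three admissible functions
\[
Q:=Q_{z,T},\qquad f:=F_T(u_z+\cdot)-F_T(u_z),\qquad F:=F_T|_E.
\]
By Lemma~\ref{l:critical} and the injectivity of $\phi^T-\id$, each coset of $E$ contains at most one of the functions $u_{z'}$. So the origin is the only critical point of $f$ and of $F$. By the same lemma, $Q$ is non-degenerate. Hence $\bar Q$, $\bar f$ and $\bar F$ vanish at the origin and have no other critical point. By homogeneity, there is $c>0$ such that
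\begin{equation}
\label{e:lower}
\|\nabla\bar Q(v)\|\geq c\|v\|,\qquad\|\nabla\bar F(v)\|\geq c\|v\|,\qquad\forall v\in V.
\end{equation}

We claim that
\begin{equation}
\label{e:ends}
\nabla(\bar f-\bar Q)(v)=o(\|v\|)\ \text{ as }v\to0,
\qquad
\nabla(\bar f-\bar F)\ \text{ is bounded.}
\end{equation}
Since $\nabla H^*$ is Lipschitz, \eqref{e:dF} shows that $\nabla f-\nabla F$ is bounded, and \eqref{e:comparison} gives the second assertion. For the first, observe that $s^{-1}(\nabla f-\nabla Q)(su)$ is the zero-mean part of
\[
s^{-1}\big(\nabla H^*(u_z+su)-\nabla H^*(u_z)\big)-\nabla^2H^*(u_z)u.
\]
As $u_z$ is nowhere zero, this tends to $0$ in $L$ when $s\to0$, by dominated convergence. These maps of $u$ have a common Lipschitz constant, so the convergence is uniform on the compact set $\iota_Q(S)$. Since $\iota_Q$ is linear, \eqref{e:comparison} completes the proof of the claim.

Integrating \eqref{e:ends} along rays, we find $\bar f-\bar Q=o(\|v\|^2)$ at the origin and $\bar f-\bar F=O(\|v\|)$. Let $\chi$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<2r<R$, define
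\[
g:=\bar f+\chi(\|v\|/r)\,(\bar Q-\bar f)+\big(1-\chi(\|v\|/R)\big)(\bar F-\bar f).
\]
On the shell $r\leq\|v\|\leq2r$ we have $\nabla g=\nabla\bar Q+o(r)$, and on the shell $R\leq\|v\|\leq2R$ we have $\nabla g=\nabla\bar F+O(1)$. By \eqref{e:lower}, neither shell contains a critical point if $r$ is small and $R$ is large. On the three remaining regions, $g$ equals $\bar Q$, $\bar f$ and $\bar F$ respectively.

Thus $g$ is a non-degenerate quadratic form of index $m:=m(z,T)$ near the origin. Its gradient is Lipschitz, and is bounded away from zero outside each neighborhood of the origin. By the basic theorem of Morse theory (see \cite[\S3]{Mil}, or \cite[Chapter~8]{MW} for this regularity), for every $a>0$ the space $V$ is obtained from $\{g\leq-a\}$, up to homotopy, by attaching one $m$-cell. For large $a$ we have $\{g\leq-a\}=\{\bar F\leq-a\}$, and this set is a radial deformation retract of $Y_T$. Therefore
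\[
\HH^q(V,Y_T)=0,\qquad\forall q\neq m.
\]
On the other hand, $\HH^{2N(T)}(V,Y_T)\neq0$. This is clear if $Y_T=\varnothing$. Otherwise the group is isomorphic to $\HH^{2N(T)-1}(Y_T)$, which is non-zero by \eqref{e:N} and Lemma~\ref{l:Gysin}. Hence $2N(T)=m$.
\end{proof}

\subsection{Spectral characterization of the Besse and Zoll conditions}
It remains to apply Proposition~\ref{p:arc} on the two sides of a common period.

\begin{lem}
\label{l:period}
Suppose that $\phi^\tau=\id$ with $\tau>0$, and let $z\in\Sigma$. For all small $\epsilon>0$, the hypotheses of Proposition~\ref{p:arc} hold at $T=\tau\pm\epsilon$, and
\[
m(z,\tau-\epsilon)\leq m(z,\tau)\leq m(z,\tau+\epsilon)-2n.
\]
\end{lem}

\begin{proof}
Since $\phi^{\tau+t}=\phi^t$, we consider the Lipschitz map $M_t:=-t^{-1}J(\phi^t-\id)$. Away from the origin, $\diff M_t=\nabla^2H+O(t)$, and the error is uniform by homogeneity. So for small $t\neq0$ the symmetric part of $\diff M_t$ is positive definite, and in particular $\diff M_t(z)$ is invertible. Integrating along segments, we get $\langle M_t(p)-M_t(q),p-q\rangle>0$ for all $p\neq q$. Thus $M_t$ is injective.

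Rescaling time identifies $TQ_{z,T}$ with the form
\[
q_T(u):=\frac12\int_0^T\langle B_z(t)^{-1}u-JU,u\rangle\,\diff t
\]
on the functions of zero mean in $L^2([0,T],\R^{2n})$. For $T<T'$, extension by zero makes $q_T$ a restriction of $q_{T'}$. This gives the first inequality. By Lemma~\ref{l:critical}, the kernel of $q_\tau$ has dimension $2n$, so $q_{\tau+\epsilon}$ is non-positive on a subspace of dimension $m(z,\tau)+2n$. Being non-degenerate, $q_{\tau+\epsilon}$ is also positive definite on a subspace of codimension $m(z,\tau+\epsilon)$. The two subspaces meet trivially, which gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\tau$ be a common period and $z\in\Sigma$. For small $\epsilon>0$ we have $N(\tau\pm\epsilon)=N(\tau^\pm)$. By Proposition~\ref{p:arc} and Lemma~\ref{l:period},
\[
2N(\tau^-)=m(z,\tau-\epsilon)\leq m(z,\tau)\leq m(z,\tau+\epsilon)-2n=2N(\tau^+)-2n.
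\]
By Proposition~\ref{p:jump}, the last term is at most the first, so equality holds throughout. With \eqref{e:CZ}, this reads
\begin{equation}
\label{e:final}
N(\tau^+)=N(\tau^-)+n,\qquad\mu(z,\tau)=2N(\tau^-)+n.
\end{equation}
In view of \eqref{e:jumps}, this is part (ii) with $i=N(\tau^-)$.

Now suppose that $c_i(\Sigma)=c_{i+n-1}(\Sigma)=\tau$. By \eqref{e:jumps} we have $N(\tau^-)\leq i$ and $N(\tau^+)\geq i+n$. Proposition~\ref{p:jump} forces $N(\tau^-)=i$ and $\phi^\tau=\id$. Then \eqref{e:final} gives $\mu(z,\tau)=2i+n$ for all $z\in\Sigma$, which proves part (i). The last assertion follows from (i), (ii) and Wadsley's theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:Zoll}]
By Proposition~\ref{p:jump}, $c_0(\Sigma)\in\sigma(\Sigma)$. If $T\in\sigma(\Sigma)$, then $F_T|_E$ has a non-zero critical point. By homogeneity $F_T$ vanishes there, so this point lies in $X_{T'}$ for all $T'>T$. Hence $c_0(\Sigma)=\min\sigma(\Sigma)$, and $\Sigma$ is Zoll exactly when $c_0(\Sigma)$ is a common period. By Theorem~\ref{t:main}, this is equivalent to $c_0(\Sigma)=c_{n-1}(\Sigma)$.
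\end{proof}

\appendix

\section{The two definitions of the spectral invariants}
\label{a:definitions}

Fix $\alpha\in(1,2)$, and put $\beta:=\alpha/(\alpha-1)$ and $h:=\sqrt{H^*}$. The definition in \cite[Section~3.3]{GGM} uses the Hamiltonian $H^{\alpha/2}$, whose Legendre dual is $(\alpha-1)(2h/\alpha)^\beta$. In our variable $u$, its dual action functional on $L^\beta_0:=E\cap L^\beta$, with the $L^\beta$ topology, is
\[
\Psi(u)=(\alpha-1)(2/\alpha)^\beta\|h(u)\|_{L^\beta}^\beta-A(u).
\]
On $\{\Psi<0\}$ it is renormalized to $\A:=\frac\alpha2\big(\frac{2}{\alpha-2}\Psi\big)^{(\alpha-2)/\alpha}$, and the spectral invariants are defined with $\{\A<T\}$ in place of $X_T$. Both definitions are in common use, and the following reparametrization argument confirms that they agree.

\begin{lem}
For every $T>0$ we have $\nu(\{\A<T\})=\nu(X_T)$.
\end{lem}

\begin{proof}
The ray through $u\in L^\beta_0$ meets $\{\Psi<0\}$ exactly when $A(u)>0$. In that case, a one-variable computation shows that $\A$ has a unique minimum point on the ray, which depends continuously on $u$, and that the minimum is $\|h(u)\|_{L^\beta}^2/A(u)$. Hence $\{\A<T\}$ has the same index as
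\[
X_T':=\big\{u\in L^\beta_0\ \big|\ \|h(u)\|_{L^\beta}^2<TA(u)\big\}.
\]
By H\"older's inequality, $X_T'\subset X_T$. By \eqref{e:N}, it now suffices to find a continuous equivariant map $Y_T\to X_T'$.

Let $v\in Y_T$ and $u:=\iota_T(v)\in X_T$. By \eqref{e:dF}, the function $w:=\nabla H^*(u)-TJU$ lies in the finite dimensional space $V\oplus\R^{2n}$ of smooth loops. So $u=\nabla H(w+TJU)$ is a continuous loop, and depends continuously on $v$ in the uniform norm. Set
\[
\rho:=\sqrt{TA(u)},\qquad\delta:=\rho-\|h(u)\|_{L^1}>0.
\]
Define $\theta:\R\to\R$ by $\dot\theta=(h(u)+\delta)/\rho$ and $\int_0^1(\theta(t)-t)\,\diff t=0$. This is a lift of a $C^1$ diffeomorphism of $S^1$. The loop
\[
\tilde u:=\tfrac{\diff}{\diff t}(U\circ\theta^{-1})=(u/\dot\theta)\circ\theta^{-1}
\]
has zero mean, and satisfies $A(\tilde u)=A(u)$ and $h(\tilde u)<\rho$ pointwise. Hence $\tilde u\in X_T'$. The map $v\mapsto\tilde u$ is continuous in the uniform norm. It is equivariant, because replacing $u$ by $u(s+\cdot)$ replaces $\theta$ by $\theta(s+\cdot)-s$.
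\end{proof}

\end{document}
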